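\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\dl}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\ld}{\lambda}
\newcommand{\Ld}{\Lambda}
\newcommand{\cj}{\overline}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\fe}{\mathfrak e}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
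\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\LL}{{L^\infty_TL^2}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Periodic Schr\"odinger equations at low regularity]
{Well- and ill-posedness of semi-linear Schr\"odinger equations on the torus at low regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q55}
\keywords{Schr\"odinger equation; Mizohata condition; well-posedness; gauge transformation; interaction Morawetz estimate}

\begin{abstract}
Kondo and Okamoto showed that a Mizohata-type condition characterizes the polynomial derivative nonlinearities for which the Schr\"odinger equation is well-posed in $H^s(\T)$, $s>\frac52$.
We prove this characterization for $s\ge\sqrt{5/2}=1.581\ldots$, with unconditional uniqueness.
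For every $s>\frac32$, the condition gives existence for all data and well-posedness at generic data, and its failure gives non-existence for generic data.
Both exponents are thresholds.
The Lipschitz bound for differences of solutions in $H^{s-1}$ holds for $s>\sqrt{5/2}$ and can fail for $\frac32<s<\sqrt{5/2}$, and norm inflation can occur for $1<s<\frac32$.
\end{abstract}

\maketitle

\section{Introduction}

We study the Cauchy problem
\begin{equation}\label{NLS}
\dt u+i\dx^2u=F(u,\dx u,\cj u,\cj{\dx u}),\qquad u|_{t=0}=\phi
\end{equation}
on $\T=\R/2\pi\Z$, where $F$ is a polynomial in $\al,\be,\cj\al,\cj\be$.
Subscripts of $F$ denote Wirtinger derivatives, and $F[u]$ stands for the right-hand side of \eqref{NLS}.

A linear term $b(x)\dx u$ is compatible with well-posedness in $L^2(\T)$ exactly when $\Im b$ has mean zero; see \cite{Chi}.
The nonlinear form of this Mizohata condition is
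\begin{equation}\label{Miz}
\int_\T\Im F_\be[\psi]\,dx=0\qquad\text{for all }\psi\in C^\infty(\T).
\end{equation}
Chihara \cite{Chi} constructed unique solutions under an equivalent hypothesis.
Kondo and Okamoto \cite[Theorem 1.3]{KO} proved that, for $s>\frac52$, the problem \eqref{NLS} is well-posed in $H^s(\T)$ if and only if \eqref{Miz} holds.
They report that Tsugawa obtained a similar result independently.
Criteria of this kind have since been found for fractional dispersion \cite{KKO} and on the line \cite{KO2}.
To our knowledge, the range $s>\frac52$ has not been enlarged.

Lower regularity has been reached for particular equations.
Gr\"unrock \cite{Gr} treated $\dx(\cj u^m)$.
The cubic derivative NLS is well-posed in $H^{1/2}(\T)$ \cite{Her}, with unconditional uniqueness above this regularity \cite{Kis}.
On $\R$, where local smoothing is available, Pornnopparath \cite{Por} reached $s\ge\frac32$ for small data and polynomials without terms of degree below three.
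The closest periodic results concern the generalized Benjamin--Ono equation, whose unknown plays the role of $\dx u$.
Kim and Schippa \cite{KS} proved existence in $H^\s$ for $\s>\frac12$ and well-posedness for $\s\ge\frac34$, and Molinet and Tanaka \cite{MT} proved unconditional well-posedness for $\s\ge\frac34$.
The exponent $\frac34$, which corresponds to $s=\frac74$ in \eqref{NLS}, comes from resonant interactions of four high frequencies.

In this paper, we go below $\frac74$ for all polynomial nonlinearities.
We use the notions of solution and well-posedness of \cite{KO}.

\begin{definition}
Let $s>\frac32$.
A solution on an interval $I\ni0$ is a function $u\in L^\infty(I;H^s(\T))$ that satisfies \eqref{NLS} in the sense of distributions.
The problem is well-posed in $H^s(\T)$ if every $\phi\in H^s(\T)$ has a unique solution in $C([-T,T];H^s(\T))$ for some $T>0$, and this solution depends continuously on $\phi$.
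\end{definition}

By the equation, every solution is weakly continuous in $H^s$ and continuous in $H^{s'}$ for $s'<s$.
Let $B_\rho$ be the open ball of radius $\rho$ about the origin in $H^s(\T)$, and set
\[
s_*:=\sqrt{5/2}=1.5811\ldots.
\]
Our main result is the following.

\begin{theorem}\label{thm:main}
Assume that $s\ge s_*$, or that $s>\frac32$ and $F_{\be\be\be}=0$.
Then \eqref{NLS} is well-posed in $H^s(\T)$ if and only if \eqref{Miz} holds.
In that case, solutions are unique in $L^\infty_tH^s$.
\end{theorem}

For general $F$, we have a dichotomy in the whole range $s>\frac32$.

\begin{theorem}\label{thm:dich}
Let $s>\frac32$.
\begin{enumerate}
\item[(i)] Assume \eqref{Miz}.
For each $\rho>0$ there is $T>0$ such that every $\phi\in B_\rho$ has a solution in $C([-T,T];H^s(\T))$.
For $\phi$ in a dense $G_\dl$ subset of $B_\rho$, this solution is unique, and any solutions with data $\phi_n\to\phi$ converge to it in $C([-T,T];H^s(\T))$.
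\item[(ii)] If \eqref{Miz} fails, then all $\phi$ in a residual subset of $H^s(\T)$ have no solution on $[0,T]$ or on $[-T,0]$, for any $T>0$.
\end{enumerate}
\end{theorem}

For $s>\frac52$, uniqueness is derived in \cite[Corollary 3.7]{KO} from the bound
\begin{equation}\label{Lip}
\|u^1-u^2\|_{L^\infty_TH^{s-1}}\le C\|u^1(0)-u^2(0)\|_{H^{s-1}}.
\end{equation}
We say that \eqref{Lip} holds on $B_\rho$ if there are $T,C>0$ such that it holds for all solutions on $[0,T]$ with data in $B_\rho$.
The next theorem shows that $s_*$ is the exact threshold for this property, and that $\frac32$ cannot be lowered.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item[(i)] If $s>s_*$ and \eqref{Miz} holds, then \eqref{Lip} holds on every $B_\rho$.
\item[(ii)] If $\frac32<s<s_*$ and $F=\frac13(\be+\cj\be)^3$, then \eqref{Lip} holds on no $B_\rho$, even for data in $H^{s+1}(\T)$.
\item[(iii)] Let $n\ge2$ be an integer, $F=|\be|^{2n}\be$, and $1<s<\frac32-\frac1{2n}$.
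For every $\eps>0$ there are a smooth solution $u$ and $t\in(0,\eps)$ with $\|u(0)\|_{H^s}<\eps$ and $\|u(t)\|_{H^s}>\eps^{-1}$.
\end{enumerate}
\end{theorem}

We add two comments on examples.
\begin{enumerate}
\item[(a)] The nonlinearities in Theorem \ref{thm:sharp} (ii) and (iii) satisfy \eqref{Miz}, since $F_\be$ is real.
In (iii), $v=\dx u$ solves the generalized derivative NLS $\dt v+i\dx^2v=\dx(|v|^{2n}v)$.
\item[(b)] The condition $F_{\be\be\be}=0$ places no restriction on the degree in $\al,\cj\al,\cj\be$.
It covers $|\be|^2\be$, $\cj\be^n$, and every $F$ that is at most quadratic in the derivatives.
\end{enumerate}

\begin{remark}
Two questions are left open.
For $\frac32<s<s_*$ and $F_{\be\be\be}\ne0$, we prove uniqueness only for generic data.
Theorem \ref{thm:sharp} (ii) excludes \eqref{Lip} in this range, but it does not exclude uniqueness for all data.
We also do not treat $s=\frac32$.
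\end{remark}

We explain the origin of $s_*$.
Put $\s=s-1$ and $v=\dx u$.
Two waves in $v$ with frequencies near $\pm\sqrt{kN}$ interact through $F_{\be\be\be}$.
In the frame of a wave of frequency $N$, they produce a stationary potential of wavelength $1/k$ and height $N(kN)^{-\s}$, which a gauge transformation cannot remove.
It can trap the wave if its height exceeds $k^2$, that is, if
\begin{equation}\label{kappa}
k\le N^\kappa,\qquad\kappa:=\frac{1-\s}{2+\s}.
\end{equation}
A trapped wave interacts with itself at the rate $N^{1-2\s}k$, and $\kappa\le2\s-1$ exactly when $s\ge s_*$.
Theorem \ref{thm:sharp} (ii) makes this mechanism rigorous.
Conversely, our main estimate shows that no solution concentrates more: the fourth power of the $L^4$ norm at frequency $N$ loses at most $N^\kappa$.
To prove it, we gauge away only the non-resonant part of $F_\be[u]$.
What remains is real-valued and, on average, H\"older continuous, so it nearly cancels in an interaction Morawetz identity localized to distances $N^{-\kappa}$.

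Several ingredients come from earlier work.
Strichartz estimates on frequency-dependent time intervals go back to \cite{BGT,KT}.
Their combination with resonance relations in energy estimates follows \cite{MV,KS,MT}, and the obstruction that high-high interactions pose to gauge transformations is pointed out in \cite{KS}.
Frequency-localized gauges and frequency envelopes appear in \cite{Tao}.
For one-dimensional interaction Morawetz identities, see \cite{PV,IT}.
Our non-existence proof uses the smoothing effect found in \cite{KO}, and a Baire argument is also used in \cite{KO2}.
Theorem \ref{thm:sharp} (iii) uses the small dispersion method of \cite{CCT}.

The paper is organized as follows.
Section \ref{sec:multi} contains the multilinear estimates.
Section \ref{sec:WP} proves the positive results, and Section \ref{sec:NE} proves Theorem \ref{thm:dich} (ii).
The counterexamples are constructed in Section \ref{sec:sharp}.

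We finish with notation.
The measure on $\T$ has mass one, and $L:=\dt+i\dx^2$.
Fix an even $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$.
Let $P_{\le M}$ have symbol $\chi(\xi/M)$.
Put $P_1=P_{\le1}$, $P_N=P_{\le N}-P_{\le N/2}$ for dyadic $N\ge2$, and $f_N=P_Nf$.
The projections onto $\pm\xi>0$ and $|\xi|\ge K$ are $P_\pm$ and $\Pi_K$.
The multiplier $\dx^{-1}$ is $(i\xi)^{-1}$ for $\xi\ne0$ and zero for $\xi=0$.
The spectrum of a function is the support of its spatial Fourier transform.
We write $A\ll B$ if $A\le cB$ for a sufficiently small constant $c$.

\section{Multilinear estimates}\label{sec:multi}

Let $0<T\le1$.
For functions of $(t,x)$, the norm $L^p$ is taken over $[0,T]\times\T$, and $(f,g)_T:=\int_0^T\int_\T f\cj g\,dxdt$.
For $N\ge1$ and $0\le\ld\le\frac12$, define
\begin{align*}
\|f\|_{Z_N}&:=\|f\|_\LL+N^{-1}\|\dx f\|_\LL+N^{-1}\|Lf\|_\LL,\\
\|f\|_{Z^\ld_N}&:=\|f\|_{Z_N}+N^{-\ld/4}\|f\|_{L^4}.
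\end{align*}
These norms are invariant under spatial translations and decrease as $N$ increases.
By the Leibniz rule, multiplication by $G$ is bounded on $Z_N$ and $Z_N^\ld$ whenever
\begin{equation}\label{mult}
\|G\|_{L^\infty}+\|\dx G\|_{L^\infty}+N^{-1}\|\dx^2G\|_{L^\infty}+N^{-1}\|\dt G\|_{L^\infty}\les1.
\end{equation}

\begin{lemma}\label{lem:str}
If $f$ and $g$ have spectra in $\{|\xi|\les N\}$ and $K\ge1$, then
\begin{gather}
\|f\|_{L^6}\les N^{1/6}\|f\|_{Z_N},\qquad\|f\|_{L^4}\les N^{1/8}\|f\|_{Z_N},\label{L6}\\
\|\Pi_K(f\cj g)\|_{L^2}\les(T+N^{-1})^{1/2}(1+N/K)^{1/2}\|f\|_{Z_N}\|g\|_{Z_N}.\label{bil}
\end{gather}
\end{lemma}

\begin{proof}
Cover $[0,T]$ by at most $1+TN$ intervals $J$ with $|J|\le N^{-1}$.
On each of them, Duhamel's formula reduces matters to free solutions.
For these, $\|f\|_{L^6(J\times\T)}\les\|f(0)\|_{L^2}$ is the short-time Strichartz estimate of \cite{BGT}.
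The $n$-th Fourier coefficient of $f\cj g$ is
$e^{in^2t}\sum_\xi\hat f(0,\xi+n)\cj{\hat g(0,\xi)}e^{2in\xi t}$.
Parseval's identity on intervals of length $\pi/|n|$ therefore gives
\[
\|\Pi_K(f\cj g)\|_{L^2(J\times\T)}^2\les(|J|+K^{-1})\|f(0)\|_{L^2}^2\|g(0)\|_{L^2}^2.
\]
Now sum over $J$.
The $L^4$ bound follows by interpolation with $L^2$.
\end{proof}

Let $d\ge6$, let $N_1\ge\dots\ge N_d$ be dyadic, and let $f_j$ have spectrum in the support of the symbol of $P_{N_j}$.
With $f^+=f$, $f^-=\cj f$ and signs $\eps_j$, set
\[
\cI:=\int_0^T\!\!\int_\T\prod_{j=1}^df_j^{\eps_j}\,dxdt,\qquad
\cP:=\prod_{j=1}^d\|f_j\|_{Z_{N_j}},\qquad\cN_l:=\prod_{j\ge l}N_j^{1/2}.
\]
Only frequencies with $\sum\eps_j\xi_j=0$ contribute, so we may assume $N_2\sim N_1$.
For such frequencies, put $\Omega=\sum\eps_j\xi_j^2$.

\begin{lemma}\label{lem:nr}
If $|\Omega|\ge\Omega_0>0$ on the spectra, then $|\cI|\les\Omega_0^{-1}(1+TN_1)\cN_3\cP$.
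\end{lemma}

\begin{proof}
Extend each $f_j$ to $t\in\R$ by the free flow, and let
$G(t,\tau)=\int_\T\prod(e^{-i\tau\dx^2}f_j(t))^{\eps_j}dx$.
Bernstein's inequality and Duhamel's formula give
\[
|G(t,\tau)|\les\cN_3\cP,\qquad|G(t,\tau)-G(t+\tau,0)|\les|\tau|N_1\cN_3\cP.
\]
Hence $|\cI-\int_0^TG(t,\tau)dt|\les|\tau|(1+TN_1)\cN_3\cP$.
Average this in $\tau$ against $\Omega_0\varphi(\Omega_0\tau)$, where $\varphi$ is a Schwartz function of integral one and $\hat\varphi$ is supported in $(-1,1)$.
The average of $G(t,\cdot)$ vanishes, and the claim follows.
\end{proof}

\begin{proposition}\label{prop:multi}
The following bounds hold.
\begin{enumerate}
\item[(i)] If $N_4\ll N_1$, then $|\cI|\les(T+N_1^{-1})N_3^{-1/2}\cN_4\cP$.
\item[(ii)] If $N_3\ll N_1$ and $\eps_1=\eps_2$, then $|\cI|\les(T+N_1^{-1})N_1^{-1}\cN_3\cP$.
\item[(iii)] $|\cI|\les N_1^\ld\cN_5\prod_j\|f_j\|_{Z^\ld_{N_j}}$.
\item[(iv)] $|\cI|\les N_1^{1/2}\cN_6\cP$.
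\item[(v)] If $\eps_1+\eps_2+\eps_3+\eps_4\ne0$, then $|\cI|\les\cN_5\cP$.
\end{enumerate}
\end{proposition}

\begin{proof}
Factors that are not mentioned are estimated in $L^\infty$ by Bernstein's inequality.
Since $|f_jf_l|=|f_j\cj{f_l}|$, the bound \eqref{bil} applies with $K\sim N_1$ to any pair whose spectra are at distance $\ges N_1$.
We call such a pair separated.

(i) Suppose first that $N_4\ll N_3$.
If $\eps_1=\eps_2=\eps_3$, then $|\Omega|\ges N_1^2$.
Otherwise exactly two of these signs agree, say $\eps_j=\eps_l$, and the frequency relation gives $\Omega=-2\eps_j\xi_j\xi_l+O(N_1N_4)$.
In both cases $|\Omega|\ges N_1N_3$, and Lemma \ref{lem:nr} applies.
If $N_4\sim N_3$, use the separated pairs $(f_1,f_3)$ and $(f_2,f_4)$.

(ii) Here $|\Omega|\ges N_1^2$, so Lemma \ref{lem:nr} applies.

(iii) This is H\"older's inequality with $f_1,\dots,f_4$ in $L^4$.

(iv) Fix a small $\eta>0$.
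If $N_6\ge\eta N_1$, use \eqref{L6} six times.
Otherwise, split the spectra of $f_1,\dots,f_5$ into $O(1)$ intervals of length $\eta N_1$.
A signed sum of five numbers close to $\xi_1$ has size $\ges N_1$.
Thus every nonzero term contains a separated pair among $f_1,\dots,f_5$.
Put the other three factors in $L^6$.

(v) By (i) we may assume $N_4\sim N_1$.
By (iv) we may also assume $N_5\le\eta N_1$, with $\eta$ small.
Split the spectra of $f_1,\dots,f_4$ as before.
If they form two separated pairs, use \eqref{bil} twice.
If not, three of the frequencies are $\xi+O(\eta N_1)$ for some $|\xi|\sim N_1$.
Let $e$ be the sum of their signs and $\eps'$ the fourth sign.
The fourth frequency is then $-\eps'e\xi+O(\eta N_1)$, so
$\Omega=e(1+\eps'e)\xi^2+O(\eta N_1^2)$.
As $e$ is odd and $e+\eps'\ne0$, we have $|\Omega|\ges N_1^2$, and Lemma \ref{lem:nr} applies.
\end{proof}

\section{Well-posedness}\label{sec:WP}

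The map $u\mapsto\cj{u(-t)}$ takes \eqref{NLS} to an equation of the same type, and preserves both \eqref{Miz} and the condition $F_{\be\be\be}=0$.
We therefore work forward in time.

\begin{lemma}\label{lem:Phi}
Under \eqref{Miz}, there is a real polynomial $\Phi(\al,\cj\al)$ with
$\Im F_\be=\Phi_\al\be+\Phi_{\cj\al}\cj\be$.
\end{lemma}

\begin{proof}
Write $\Im F_\be=G(q,p)$, where $q,p\in\R^2$ represent $\al,\be$.
The first variation of \eqref{Miz} gives $\nabla_qG=\frac d{dx}\nabla_pG$ along every smooth loop $\psi$.
Since $\psi''$ can be prescribed freely at a point, $G=g_0(q)+g(q)\cdot p$.
Constant loops give $g_0=0$.
The variational identity then says that $g$ is curl-free, so $g=\nabla\Phi$.
\end{proof}

\subsection{The frequency-localized equation}\label{sub:loc}

This subsection does not use \eqref{Miz}.
Fix $\s\in(\frac12,\frac35]$ with $\s\le s-1$, and fix $\s'\in(\frac12,\s)$ and $\gamma=s+4$.
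An \emph{envelope} for $f$ is a sequence $d_N\ge\|f_N\|_\LL$ such that $N^\s d_N$ is nonincreasing and $N^\gamma d_N$ is nondecreasing.
For vectors we take the maximum over the components.
The least envelope is
\[
\fe_N(f)=\sup_M\min\{(M/N)^\s,(M/N)^\gamma\}\|f_M\|_\LL .
\]
Young's inequality gives
\begin{equation}\label{env}
\sum_NN^{2r}\fe_N(f)^2\les\sum_NN^{2r}\|f_N\|_\LL^2\qquad(\s<r<\gamma).
\end{equation}

Let $u^1,u^2$ be solutions on $[0,T]$.
For a constant $\nu\ge0$, set
\[
v^j=\dx u^j,\qquad z=\nu(u^1-u^2),\qquad U=(1,u^1,v^1,u^2,v^2,z).
\]
For a single solution $u$, we take $u^1=u^2=u$.
Polynomials in $U$ may involve $\cj U$, and the component $1$ lets us give each monomial as many factors as we need.
We have $Lu^j=F[u^j]$, and each $y\in\{v^1,v^2,z\}$ solves
\begin{equation}\label{yeq}
Ly=a(U)\dx y+b(U)\dx\cj y+c(U)
\end{equation}
with polynomials $a,b,c$ independent of $\nu$.
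Here $a=F_\be[u^j]$ for $y=v^j$, and $a=\int_0^1F_\be[\tau u^1+(1-\tau)u^2]d\tau$ for $y=z$.

Let $d_N$ be an envelope for $U$ with $d_1\le R$.
\emph{Implicit constants may depend on $F,s,\s,\s'$ and $R$, but not on $T$, $N$ or $\nu$.}
We use repeatedly that
\[
d_M\les M^{-\s},\qquad\sum_MM^{1/2}d_M\les1,\qquad d_M\les(N/M)^\s d_N\quad(M\ges N).
\]
In particular, $U$ is bounded in $H^{\s'}$.
Since $H^{\s'}\cdot H^{\s'-1}\subset H^{\s'-1}$, the vector $LU$ is bounded in $H^{\s'-1}$.

Fix a small dyadic constant $c_0$ depending on the degree of $F$.
For large $N$, put
\[
\mu=c_0N,\qquad U^\flat=P_{\le\mu}U,\qquad U^\sharp=U-U^\flat,\qquad g^\flat=g(U^\flat).
\]
All polynomials $g^\flat$ that occur have spectrum in $|\xi|\le N/100$.
We have
\begin{equation}\label{basic}
\|P_Ng(U)\|_\LL+\|U_N\|_{Z_N}\les d_N\qquad(N\ge1).
\end{equation}
Indeed, $P_Ng(U)=P_N(g(U)-g^\flat)$ for large $N$, while $d_N\sim1$ for bounded $N$.
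In $P_N(a(U)\dx y)$, the frequencies of $y$ that are $\ll N$, $\sim N$ and $\gg N$ contribute
$d_N\sum_{M\le N}M^{3/2}d_M$, $Nd_N$ and $N^{1/2}\sum_{M\ge N}Md_M^2$, respectively.
Each is $O(Nd_N)$, and the term with $b$ is the same.

We say that $U$ has \emph{exponent $\ld$} if $\|U_N\|_{Z_N^\ld}\les d_N$ for all $N$.
By \eqref{L6}, $U$ has exponent $\frac12$.
We call a \emph{low potential} any spatial translate of $g(W)\dx W'$, where $g$ is a polynomial, $W=P_{\le M}U$ with dyadic $M\le\mu$, and $W'$ is a component of $W$ or $\cj W$.

\begin{lemma}\label{lem:pot}
If $Q$ is a low potential and $f$ has spectrum in $N/8\le|\xi|\le8N$, then
\[
|(Qf,\zeta)_T|\les(T+N^{-1})\|f\|_{Z_N}\|\zeta\|_{Z_N}.
\]
\end{lemma}

\begin{proof}
Decompose all factors dyadically.
The two largest frequencies belong to $f$ and $\zeta$, so the derivative costs at most $N_3$.
Proposition \ref{prop:multi} (i) leaves the convergent sum of $\prod_{j\ge3}N_j^{1/2}d_{N_j}$.
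\end{proof}

\begin{proposition}\label{prop:rem}
Suppose that $U$ has exponent $\ld\le\frac12$.
For large $N$, the remainder $r_N:=Ly_N-a^\flat\dx y_N$ satisfies
\[
|(r_N,\zeta)_T|\les(T+N^{-1}+N^{1+\ld}d_N^2)\,d_N\|\zeta\|_{Z^\ld_N}.
\]
\end{proposition}

\begin{proof}
We may assume that $\zeta$ has frequency $\sim N$ and norm one.
Write
\begin{equation}\label{rN}
r_N=P_Nc(U)+[P_N,a^\flat]\dx y+P_N(b^\flat\dx\cj y)+P_N\{(a-a^\flat)\dx y+(b-b^\flat)\dx\cj y\}.
\end{equation}
The first term contributes $O(Td_N)$ by \eqref{basic}.
Let $\cK_N$ be the kernel of $P_N$ on $\R$, and let $\tilde y=(P_{\le4N}-P_{\le N/8})y$.
The commutator equals
\[
-\int_\R\int_0^1h\cK_N(h)\,(\dx a^\flat)(x-\tau h)\,\dx\tilde y(x-h)\,d\tau dh.
\]
Since $\|h\cK_N\|_{L^1}\les N^{-1}$, Lemma \ref{lem:pot} bounds its contribution by $(T+N^{-1})d_N$.
Proposition \ref{prop:multi} (ii) gives the same bound for the third term.

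Expand the last term dyadically, and order the frequencies, including that of $\zeta$.
Each piece has an undifferentiated factor from $U^\sharp$.
If it has no other factor from $U^\sharp$, then $N_1\sim N$ and the derivative costs at most $N_3$.
As in Lemma \ref{lem:pot}, these pieces contribute $(T+N^{-1})d_N$.
In all other pieces $N_3\ges N$, and we bound the derivative by $N_1$.

\emph{Case A: $N_4\ll N_1$.}
Use Proposition \ref{prop:multi} (i).
If $\zeta$ is among the first three factors, then $N_3\sim N$ and the other two have frequency $\sim N_1$.
Apart from the factor $T+N^{-1}$, the sum is
\[
\les\sum_{N_1\ges N}N_1N^{-1/2}d_{N_1}^2\les N^{1/2}d_N^2\les d_N.
\]
If $\zeta$ comes later, the sum is
\[
\les\sum_{N_1\ge N_3\ges N}N_1N_3^{-1/2}N^{1/2}d_{N_1}^2d_{N_3}\les Nd_N^3\les d_N.
\]

\emph{Case B: $N_4\sim N_1$.}
Use Proposition \ref{prop:multi} (iii).
If $\zeta$ is not among the first four factors, there is an additional factor $N^{1/2}d_{N_1}\les1$.
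In either case the sum is $\les\sum_{N_1\ges N}N_1^{1+\ld}d_{N_1}^3\les N^{1+\ld}d_N^3$, because $3\s>1+\ld$.
\end{proof}

Only Case B uses $L^4$ norms.
Since $c_0$ is small, each piece in Case B has at least three factors from $U^\sharp$.

\subsection{Energy estimates}

For the rest of this section, assume \eqref{Miz}.
By Lemma \ref{lem:Phi}, there is a real polynomial $\Psi$ in $u^1,u^2$ and their conjugates such that $\Im a^\flat=\dx\Psi^\flat$.
The equation for $u^j$ shows that $\dt\Psi^\flat$ is a sum of low potentials and a bounded function.
The weight $E=e^{-\Psi^\flat}$ satisfies \eqref{mult}.
In the time derivative of $\int E|y_N|^2$, the term $2\int\dx E\,\Re(i\dx y_N\cj{y_N})$ cancels the contribution of $\Im a^\flat$.
Thus
\[
\frac d{dt}\int_\T E|y_N|^2=\int_\T\big(\dt E-\dx(E\Re a^\flat)\big)|y_N|^2+2\Re\int_\T r_N\cj{Ey_N}.
\]
Lemma \ref{lem:pot} with $\zeta=Ey_N$ now gives
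\begin{equation}\label{energy}
\|y_N\|_\LL^2\le e^{2\|\Psi^\flat\|_{L^\infty}}\|y_N(0)\|_{L^2}^2+C(T+N^{-1})d_N^2+C\sup_{t\le T}|\Re(r_N,Ey_N)_t|.
\end{equation}
For a single solution, a cancellation removes the need for $L^4$ bounds.

\begin{proposition}\label{prop:sym}
Let $u^1=u^2=u$ and $y=v=\dx u$.
For large $N$,
\[
|\Re(r_N,Ev_N)_T|\les(T+N^{1/2-\s})d_N^2.
\]
\end{proposition}

\begin{proof}
Put $\zeta=Ev_N$, so that $\|\zeta\|_{Z_N}\les d_N$.
We only have to reconsider pieces of the last term of \eqref{rN} with at least three factors from $U^\sharp$.

Suppose there are at least four, so that $N_5\ges N$.
Case A is unchanged.
In Case B, use Proposition \ref{prop:multi} (iv).
If $\zeta$ is not among the first five factors, its weight $N^{1/2}$ is offset by one more factor $d_N$.
The total is
\[
\les d_N\sum_{N_1\ges N}N_1^{3/2}d_{N_1}^3d_N\les N^{3/2-3\s}d_N^2.
\]

Let $F^{(3)}$ be the part of $F[u^\flat+u^\sharp]$ that is cubic in $U^\sharp$.
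The right-hand side of \eqref{yeq} is $\dx F[u]$.
Hence the pieces with exactly three factors from $U^\sharp$ add up to $P_N\dx F^{(3)}$, up to a term from $c(U)$ that is $O(d_N)$ in $\LL$.
It remains to estimate $\Re(F^{(3)},\dx P_N\zeta)_T$.

Monomials containing $u^\sharp$ or its conjugate contribute $O(Td_N^2)$, since $\|u^\sharp\|_\LL\les N^{-1}d_N$.
Monomials containing $(v^\sharp)^3$, $v^\sharp(\cj{v^\sharp})^2$ or $(\cj{v^\sharp})^3$ contribute $O(Nd_N^4)$ by Proposition \ref{prop:multi} (v).
The remaining term is $\frac12F_{\be\be\cj\be}[u^\flat]|v^\sharp|^2v^\sharp$.
Its coefficient is real, because $\Im F_\be$ is linear in $\be,\cj\be$.
The commutator $[\dx P_N,E]$ is bounded on $L^2$, so we are left with
\[
\mathcal J=\int_0^T\!\!\int_\T G|v^\sharp|^2\Re\big(v^\sharp\,\cj{\dx P_N^2v^\sharp}\big),\qquad G=\tfrac12EF_{\be\be\cj\be}[u^\flat].
\]
The kernel $\cK$ of $\dx P_N^2$ is real and odd.
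With $X_h(x)=\Re(v^\sharp(x)\cj{v^\sharp(x-h)})$, this gives
\[
\Re\big(v^\sharp\,\cj{\dx P_N^2v^\sharp}\big)(x)=\frac12\int_\R\cK(h)\big(X_h(x)-X_h(x+h)\big)dh.
\]
Since $\|\cK\|_{L^1}\les N$ and $\|h\cK\|_{L^1}\les1$, Plancherel's theorem yields
\[
|\mathcal J|\les\sum_{K\le N}K\,\|\Pi_K(G|v^\sharp|^2)\|_{L^2}\sup_h\|\Pi_KX_h\|_{L^2},
\]
where $K$ is dyadic.
By \eqref{bil}, $\|\Pi_KX_h\|_{L^2}\les(N/K)^{1/2}d_N^2$.
The same bound holds for $\Pi_K(P_{\le K/4}G\cdot|v^\sharp|^2)$.
Finally, $G$ is a Lipschitz function of $U^\flat$, so \eqref{L6} gives $\|G(\cdot+h)-G\|_{L^6}\les|h|^{\s-1/6}$.
Therefore
\[
\|(G-P_{\le K/4}G)|v^\sharp|^2\|_{L^2}\les K^{1/6-\s}N^{1/3}d_N^2\les(N/K)^{1/2}d_N^2.
\]
We conclude that $|\mathcal J|\les N(\log N)d_N^4\les N^{1/2-\s}d_N^2$.
\end{proof}

\begin{proposition}\label{prop:apriori}
Let $s>\frac32$, $\s<s-1$ and $\rho>0$.
There are $T_0\in(0,1]$ and $C_0$ such that every solution on $[0,T]$ with $T\le T_0$ and $\phi\in B_\rho$ satisfies
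\begin{equation}\label{apriori}
\|P_N(u,\dx u)\|_\LL\le C_0\,\fe_N(1,\phi,\dx\phi)\qquad(N\ge1).
\end{equation}
\end{proposition}

\begin{proof}
Let $d_N=\fe_N(U)$ and suppose that $d_1\le R$.
Duhamel's formula and \eqref{basic} give
\begin{equation}\label{triv}
\|u_N\|_\LL\le\|\phi_N\|_{L^2}+CTd_N,\qquad\|y_N\|_\LL\le\|y_N(0)\|_{L^2}+CTNd_N.
\end{equation}
If $T$ is small in terms of $R$, the first inequality bounds $\|u\|_{L^\infty}$, and hence $\|\Psi^\flat\|_{L^\infty}$, in terms of $\rho$ alone.
Use \eqref{energy} and Proposition \ref{prop:sym} for $N$ above a large constant depending on $R$, and use \eqref{triv} below it.
For $T\le T(R)$ we obtain
\[
\|U_N\|_\LL\le C_1(\rho)\|U_N(0)\|_{L^2}+\tfrac12d_N.
\]
By the minimality of $d_N$, it follows that $d_N\le2C_1(\rho)\fe_N(U(0))$.
Choose $R$ to be twice the supremum of $2C_1(\rho)\fe_1(U(0))$ over $B_\rho$.
Since $U\in C_tH^\s$, the quantity $d_1$ is continuous in $T$, and a continuity argument completes the proof.
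\end{proof}

\subsection{An $L^4$ estimate}

The following proposition is the key to uniqueness.

\begin{proposition}\label{prop:L4}
The vector $U$ has exponent $\kappa=\frac{1-\s}{2+\s}$.
If $F_{\be\be\be}=0$, it has every exponent in $(0,\frac12]$.
\end{proposition}

\begin{proof}
Suppose that $U$ has exponent $\ld\le\frac12$.
We show that, for large $N$ and all $k\ge1$,
\begin{equation}\label{L4}
\|y_N\|_{L^4}^4\les\big(k+N^{1-\s}k^{-1-\s}+\log N+N^{\ld+1-2\s}\big)d_N^4,
\end{equation}
and that the second term can be omitted if $F_{\be\be\be}=0$.
Bounded $N$ and the components $1,u^1,u^2$ are covered by Bernstein's inequality.
Taking $k=N^\kappa$ improves the exponent to $\max(\kappa,\ld+1-2\s)$.
Starting from $\ld=\frac12$, we reach $\kappa$ in finitely many steps.
If $F_{\be\be\be}=0$, we take $k=1$ and iterate in the same way.

\emph{Step 1: the gauge.}
Let $\mathsf a=\Re a$.
For dyadic $j\le N$, let $M_j$ be the largest dyadic number not exceeding $\min(\mu,\sqrt{jN})$, so that $M_j\sim\sqrt{jN}$.
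Put $W_j=P_{\le M_j}U$ and
\[
\Theta=\sum_{j\le N}\dx^{-1}P_j\mathsf a(W_j),\qquad\Ld=\tfrac12(\Psi^\flat-i\Theta),\qquad w=e^{-\Ld}y_N.
\]
A direct computation gives
\begin{equation}\label{w0}
Lw=A\dx w+\big(a^\flat\dx\Ld-i(\dx\Ld)^2-i\dx^2\Ld-\dt\Ld\big)w+e^{-\Ld}r_N,
\end{equation}
where $A=\mathsf a^\flat-\dx\Theta$ is real.
Up to a function of $t$, it equals $\sum_jP_j(\mathsf a^\flat-\mathsf a(W_j))$.
Define
\[
G_j=\sum_{M\le\mu}\min(1,M/M_j)\big(|U_M|+M^{-1}|\dx U_M|\big).
\]
If $M_j=\mu$, then $\mathsf a^\flat-\mathsf a(W_j)=0$.
Otherwise $j\le2c_0M_j$, and Taylor's formula gives
\[
\mathsf a^\flat-\mathsf a(W_j)=D\mathsf a(P_{\le c_0M_j}U)(U^\flat-W_j)+O(G_j^2).
\]
The linear term has spectrum in $|\xi|\ge M_j/2$, so $P_j$ annihilates it.
Thus
\begin{equation}\label{A}
A=m(t)+\sum_{j\le N}P_jQ_j,\qquad|Q_j|\les G_j^2.
\end{equation}

Let $\mathsf a_p$ and $\mathsf a_{pq}$ denote holomorphic derivatives with respect to the components of $U$, evaluated at $W=W_j$.
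Substitute $\dt W=-i\dx^2W+LW$ in the chain rule.
Since the mixed Hessian of the real polynomial $\mathsf a$ is Hermitian, we find $\dt\mathsf a(W_j)=\dx S_j+H_j+K_j$, where
\[
S_j=2\Im\sum_p\mathsf a_p\dx W^p,\quad
H_j=-2\Im\sum_{p,q}\mathsf a_{pq}\dx W^p\dx W^q,\quad
K_j=2\Re\sum_p\mathsf a_pLW^p.
\]
Here $S_j$ is a sum of low potentials.
Both $S_j$ and $K_j$ are bounded in $H^{\s'-1}$, so $\sum_j\dx^{-1}P_jK_j$ is a bounded function.
Set
\begin{equation}\label{V}
V=\frac12\sum_{j\le N}\dx^{-1}P_jH_j,\qquad\text{and note that}\quad|H_j|\les jNG_j^2.
\end{equation}
The function $V$ is real, and \eqref{w0} becomes
\begin{equation}\label{w}
Lw=A\dx w+iVw+e^{-\Ld}(r_N+Qy_N).
\end{equation}
The coefficient $Q$ is the sum of a bounded function and $O(\log N)$ convolutions of low potentials with kernels bounded in $L^1$.

Bernstein's inequality gives $\|P_j\mathsf a(W_j)\|_{L^\infty}\les j^{1/2-\s'}$, $\|P_jS_j\|_{L^\infty}\les j^{3/2-\s'}$ and $\|G_j\|_{L^\infty}\les M_j^{1/2-\s}$.
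It follows that $A$ is bounded and that $e^{\pm\Ld}$ satisfies \eqref{mult}.
Hence $|w|\sim|y_N|$ and $\|w\|_{Z_N^\ld}\les d_N$.

By \eqref{bil}, any translate $Y$ of $|w|+N^{-1}|\dx w|$ satisfies
\[
\|G_jY\|_{L^2}\les\sum_M\min(1,M/M_j)d_Md_N\les(jN)^{-\s/2}d_N.
\]
For $|h|\le1$, put $D_h(x)=w(x)\cj{w(x+h)}$ and
\[
e_h(x)=\big(A(x+h)-A(x)\big)w(x)\cj{\dx w(x+h)}+i\big(V(x)-V(x+h)\big)D_h(x).
\]
Taking a difference of step $h$ gains a factor $\min(1,j|h|)$ in the $L^1$ bounds for the kernels of $P_j$ and $j\dx^{-1}P_j$.
From \eqref{A} and \eqref{V} we therefore obtain
\begin{equation}\label{eh}
\begin{aligned}
\|e_h\|_{L^1}&\les\sum_j\min(1,j|h|)N(jN)^{-\s}d_N^2\les N^{1-\s}|h|^\s d_N^2,\\
\|\dx A\cdot D_h\|_{L^1}&\les\sum_{j\le N}j(jN)^{-\s}d_N^2\les d_N^2.
\end{aligned}
\end{equation}

If $F_{\be\be\be}=0$, take $M_j=\mu$ for all $j$ instead.
Then $A=m(t)$, and $\mathsf a_{pq}=0$ when both indices refer to $v^1,v^2$.
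Every term of $H_j$ thus contains a factor $\dx P_{\le\mu}u^l=P_{\le\mu}v^l$, so $H_j$ is bounded in $H^{\s'-1}$.
We include it in $K_j$, and then $V=0$ and $e_h=0$.

\emph{Step 2: the interaction functional.}
Let $\theta(h)=\frac12\operatorname{sgn}(h)\max(1-k|h|,0)$.
Then $\theta'=\dl_0-\eta$, where $\eta=\frac k2\mathbf 1_{\{|h|<1/k\}}$.
Define
\[
\cB(w)(x)=\iint_{\R^2}\theta(h)\theta(l)\,w(x+h)\cj{w(x+h+l)}w(x+l)\,dhdl,\qquad\cM(w)=\int_\T w\cj{\cB(w)}.
\]
Define $\cC(w)$ like $\cB(w)$, with $\theta'$ in place of $\theta$.
Apply $L$ to the product of the three translates of $w$.
The result is $2i\partial_h\partial_l$ of the product, plus the three terms in which one $w$ is replaced by $Lw$.
Hence $L\cB(w)=2i\cC(w)$ plus the corresponding three trilinear terms.

The trilinear operator behind $\cB$ maps $L^p_x\times L^2_x\times L^2_x$ to $L^p_x$.
Moreover, $\|\cC(w)\|_{L^2_x}\les\|w\|_{L^\infty_x}^2\|w\|_{L^2_x}\les Nd_N^3$.
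Consequently
\begin{equation}\label{Bw}
\|\cB(w)\|_{Z^\ld_N}\les d_N^3,\qquad|\cM(w)|\les d_N^4.
\end{equation}
Writing $\cM'[g]$ for the derivative of $\cM$ at $w$ in the direction $g$, we also have
\begin{equation}\label{dM}
\frac d{dt}\cM(w)=-2i\int_\T w\cj{\cC(w)}+\cM'[Lw],\qquad
\int_\T w\cj{\cC(w)}=\int_\T|w|^4+O(kd_N^4).
\end{equation}

We compute $\cM'$ in two ways.
First, the oddness of $\theta$ gives $\cM'[g]=4i\Im\int g\cj{\cB(w)}$.
Apply Proposition \ref{prop:rem} and Lemma \ref{lem:pot} with $\zeta=e^{-\cj\Ld}\cB(w)$.
By \eqref{Bw}, the last term of \eqref{w} contributes $O((\log N+N^{\ld+1-2\s})d_N^4)$ to $\int_0^T\cM'[Lw]dt$.

Second, let $Jf=\int\theta(l)f(\cdot+l)dl$.
This operator is skew-adjoint, maps $L^1_x$ to $L^\infty_x$, and satisfies $\dx Jf=-f+\eta*f$.
We have $\cM(w)=\int\theta(h)\int_\T D_h\cj{JD_h}\,dxdh$.
The variation of $D_h$ in the direction $g=A\dx w+iVw$ is $A\dx D_h+e_h$.
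Integrating by parts and using that $A|D_h|^2$ is real, we get
\[
\cM'[g]=2i\Im\int\theta(h)\int_\T\Big\{(e_h-\dx A\cdot D_h)\cj{JD_h}-AD_h\,\cj{\eta*D_h}\Big\}dxdh.
\]
By \eqref{eh}, the time integral of this expression is
\[
\les d_N^4\int_{|h|\le1/k}(N^{1-\s}|h|^\s+1+k)\,dh\les(N^{1-\s}k^{-1-\s}+1)d_N^4.
\]
Integrating \eqref{dM} over $[0,T]$ proves \eqref{L4}.
\end{proof}

\subsection{Existence, uniqueness and continuous dependence}

\begin{proof}[Proof of Theorem \ref{thm:dich} (i)]
Take $T=T_0$ from Proposition \ref{prop:apriori}, and let $\cS(\phi)$ be the set of all solutions on $[-T,T]$ with datum $\phi\in B_\rho$.
By \eqref{apriori} and \eqref{env}, we have $\cS(\phi)\subset C_tH^s$, and regularity of $\phi$ up to $H^{s+2}$ persists.

Let $\phi$ be smooth.
Since $s+1>\frac52$, \cite[Theorem 1.3]{KO} gives a unique local solution in $C_tH^{s+1}$.
Within $[-T,T]$ it stays bounded in $H^{s+2}$.
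It therefore has a limit in $H^{s+1}$ at the ends of its interval of existence and extends to $[-T,T]$.
Thus $\cS(\phi)$ is a single point.

Now let $\phi_n\to\phi$ in $B_\rho$ and $u_n\in\cS(\phi_n)$.
By \eqref{apriori} and \eqref{env}, the high-frequency tails of $u_n$ are small in $C_tH^s$, uniformly in $n$.
The equation makes the low frequencies equicontinuous in time.
Hence a subsequence converges in $C_tH^s$ to an element of $\cS(\phi)$.
Choosing $\phi_n$ smooth shows that $\cS(\phi)\neq\emptyset$.
The same compactness shows that the diameter of $\cS(\phi)$ is upper semicontinuous in $\phi$.
Its zero set is therefore a $G_\dl$ set, which is dense because it contains the smooth data.
At a point of this set, the whole sequence $u_n$ converges.
\end{proof}

\begin{proof}[Proof of the sufficiency in Theorem \ref{thm:main} and of Theorem \ref{thm:sharp} (i)]
For Theorem \ref{thm:main}, only uniqueness remains, by the preceding proof.
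If $s\ge s_*$, take $\s=s_*-1$, so that $\kappa=2\s-1$.
In the other case, take any $\s\in(\frac12,\min(s-1,\frac35))$.
In both cases, Proposition \ref{prop:L4} shows that $U$ has exponent $\ld=2\s-1$.

Let $u^1,u^2$ be solutions on an interval $[0,T_1]$, $T_1\le T_0$, with data in $B_\rho$.
Let $d_N'$ be the least envelope of $(1,u^1,v^1,u^2,v^2)$ on this interval.
Proposition \ref{prop:apriori}, applied with a smaller $\s$ if necessary, bounds
$\sum N^{2(s-1)}\|P_N(u^j,v^j)\|_{L^\infty_{T_1}L^2}^2$ in terms of $\rho$.
Hence $d_1'\le C(\rho)$ and $N^\s d_N'\to0$.
The rate depends only on $\rho$ if $\s<s-1$.

Let $\eta\in(0,1)$ and $T\le T_1$, and suppose that $u^1\ne u^2$ on $[0,T]$.
Choose $\nu$ so that $d''_N:=\fe_N(z)$ satisfies $d_1''=\eta$, and put $d_N=\max(d_N',d_N'')$.
Choose $N_*$ so that $N^\s d'_N\le\eta$ for $N\ge N_*$.
For such $N$, \eqref{energy} and Proposition \ref{prop:rem} give
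\[
\|z_N\|_\LL\le C\|z_N(0)\|_{L^2}+C(T+N^{-1}+\eta^2)^{1/2}d_N,\qquad C=C(\rho).
\]
For $N<N_*$, use the second inequality in \eqref{triv}.
Choose $\eta$ small, then $N_*$ large, and then $T$ small.
By the minimality of $d_N''$, we obtain
\[
d_N''\le C\fe_N(z(0))+\tfrac12\max\big\{d_N'',\ \min(d_N',\eta N^{-\s})\big\}\qquad(N\ge1).
\]
For $N=1$, this gives $\eta\les\|z(0)\|_{H^\s}$.
Thus solutions with the same datum agree for a short time.
Restarting at the last time of agreement shows that they agree on their common interval.

If $\s<s-1$, then $\eta$ and $T$ depend only on $\rho$.
Since $d_N''\le2C\fe_N(z(0))+d_N'$, \eqref{env} gives
\[
\|z\|_{L^\infty_TH^{s-1}}\les\|z(0)\|_{H^{s-1}}+1\les\|z(0)\|_{H^{s-1}}.
\]
Dividing by $\nu$ yields \eqref{Lip}.
\end{proof}

\section{Non-existence}\label{sec:NE}

The following proposition lowers the regularity required in \cite[Theorem 4.1]{KO}, at the price of a smaller gain.

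\begin{proposition}\label{prop:NE}
For each $s>\frac32$ there is $\dl_0>0$ with the following property.
If \eqref{NLS} has a solution on $[0,T]$ and $\pm\int_\T\Im F_\be[\phi]dx>0$, then $P_\mp\phi\in H^{s+\dl_0}(\T)$.
\end{proposition}

\begin{proof}
The two signs are symmetric, so assume that the integral is positive.
We use the notation of Subsection \ref{sub:loc} with $\s<s-1$ and $d_N=\fe_N(U)\les N^{1-s}$.
Take $N$ large and work on $[0,t_0]$, where $t_0=N^{-1/2}$.
Since $U$ is bounded in $H^{\s'}$ and Lipschitz in $H^{\s'-2}$, there is $\dl=\dl(s)\in(0,\s-\frac12)$ with
$\|a^\flat(t)-a^\flat(0)\|_{L^\infty}\les N^{-\dl}$ on this interval.
We have
\[
F[u]=F[u^\flat]+a^\flat v^\sharp+b^\flat\cj{v^\sharp}+O(|u^\sharp|+|v^\sharp|^2),\qquad|\dx a^\flat|+|\dx b^\flat|\les N^{1-\dl}.
\]
Applying $P_-P_N\dx$ and commuting, we see that $f=P_-v_N$ satisfies
\[
Lf=a^\flat\dx f+b^\flat\dx\cj{P_+v_N}+O_{L^2}(N^{1-\dl}d_N).
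\]
Let $m_N$ be the mean of $\Im a^\flat(0)$, which converges to $\int\Im F_\be[\phi]dx>0$.
Put $E=\exp(-\dx^{-1}\Im a^\flat(0))$ and $\mathcal E(t)=\int E|f|^2$.
The computation leading to \eqref{energy} gives
\[
\mathcal E'=2m_N\Re\int_\T E\,i\dx f\,\cj f+2\Re\int_\T b^\flat\dx\cj{P_+v_N}\,\cj{Ef}+O(N^{1-\dl}d_N^2).
\]
Write $i\dx f=\frac N4f+D^2f$, where $D$ has a smooth real symbol at scale $N$ that equals $(-\xi-\frac N4)^{1/2}$ on $[-2N,-\frac N2]$.
On $L^2$, we have $\|D\|\les N^{1/2}$ and $\|[D,E]\|\les N^{-1/2}$.
Hence the first term is at least $cN\mathcal E-Cd_N^2$ for some $c>0$.

Multiply by $e^{-cNt}$ and integrate over $[0,t_0]$.
The function $e^{-cNt}E$ satisfies \eqref{mult}, so Proposition \ref{prop:multi} (ii) bounds the term with $b^\flat$ by $(t_0+N^{-1})d_N^2$.
We obtain
\[
\mathcal E(0)\les e^{-cNt_0}\mathcal E(t_0)+N^{-\dl}d_N^2\les N^{-\dl+2-2s}.
\]
The claim follows with $\dl_0=\dl/4$.
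\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dich} (ii) and of the necessity in Theorem \ref{thm:main}]
If \eqref{Miz} fails, then $\phi\mapsto\int\Im F_\be[\phi]dx$ is a nonzero continuous real polynomial on $H^s(\T)$.
Its zero set is closed and nowhere dense.
So are the sets $\{\|P_\pm\phi\|_{H^{s+\dl_0}}\le n\}$, $n=1,2,\dots$.
By Proposition \ref{prop:NE} and time reversal, a datum outside all these sets has no solution in either time direction.
Such data exist by Baire's theorem.
\end{proof}

\section{Sharpness of the exponents}\label{sec:sharp}

In this section $\s=s-1$.

\subsection{Proof of Theorem \ref{thm:sharp} (ii)}

Let $F=\frac13(\be+\cj\be)^3$ and $\frac32<s<s_*$.
Suppose that \eqref{Lip} holds for data in $B_\rho\cap H^{s+1}$, with some $T\le T_0$.
Let $S(t)$ be the flow on such data, which exists by Section \ref{sec:WP}.

We first deduce a stability estimate.
Let $u^a$ be a smooth function with values in $B_{\rho/2}$, and set $\mathcal R=Lu^a-F[u^a]$.
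By \eqref{Lip}, the increment of $\tau\mapsto S(t-\tau)u^a(\tau)$ over a step $h$ has $H^\s$ norm at most
\[
C\|u^a(\tau+h)-S(h)u^a(\tau)\|_{H^\s}=Ch\|\mathcal R(\tau)\|_{H^\s}+o(h),
\]
uniformly in $\tau$.
Summing over a partition gives
\begin{equation}\label{stab}
\|u^a(t)-S(t)u^a(0)\|_{H^\s}\le C\int_0^t\|\mathcal R(\tau)\|_{H^\s}d\tau\qquad(t\le T).
\end{equation}
It therefore suffices to violate \eqref{Lip} with accurate approximate solutions.

\emph{Step 1: parameters.}
Fix small constants $\eps,\varsigma>0$, and let the integer $m$ tend to infinity.
Put
\begin{gather*}
k=\lfloor m^{(2-2\s)/3-\eps}\rfloor,\qquad A=\varsigma m^{-\s},\qquad\xi_1=m,\qquad\xi_2=k-m,\\
\omega_j=\xi_j^2+3A^2\xi_j\quad(j=1,2),\qquad\xi_3=N=\frac{\omega_1+\omega_2}{2k}\sim\frac{m^2}k.
\end{gather*}
Here $N$ need not be an integer.
We have $m^{1/4}\le k\le m^{1/3}$ and
\[
D:=\frac{4NA^2}{k^2}\sim m^{3\eps},\qquad\Gamma:=N^{1-2\s}k\sim m^{\frac23(5-2s^2)-2\s\eps}.
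\]
Since $s<s_*$, we can choose $\eps$ so that $\Gamma\to\infty$.
For $\varsigma'\in[\varsigma,2\varsigma]$, set
\[
B=\varsigma'N^{-\s}k^{1/2}\le A,\qquad g=NB^2k^{-2}=\varsigma'^2\Gamma k^{-2}\le k^{-1}.
\]
We write $X\preceq Y$ if $|X|\le m^{C\eps}Y$ for large $m$, with $C$ independent of $\eps$.

\emph{Step 2: the trapped profile.}
Consider $H=-\partial_Y^2+D(1-\cos Y)$ on $\T$.
By the harmonic approximation \cite{Sim}, its lowest eigenvalue $E_0$ is $O(D^{1/2})$ and lies at distance $\sim D^{1/2}$ from the other eigenvalues.
Let $\varphi_0>0$ be the normalized ground state, let $c_4=\int\varphi_0^4\ge1$, and let $\varphi_1\perp\varphi_0$ solve
$(H-E_0)\varphi_1=c_4\varphi_0-\varphi_0^3$.
Every derivative of $\varphi_0$ and $\varphi_1$ is $\preceq1$.
Away from $Y=0$, these functions and their derivatives decay faster than any power of $D$.
Indeed, pairing the equation for $\varphi_j$ with $\psi^2\varphi_j$, where the cutoff $\psi$ vanishes near $0$, gains a factor $D^{-1/2}$, and this can be repeated.
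Thus $\varphi=\chi\cdot(\varphi_0+g\varphi_1)\in C_c^\infty(-\pi,\pi)$ satisfies
\begin{equation}\label{profile}
\|H\varphi+g\varphi^3-(E_0+gc_4)\varphi\|_{C^1}\preceq g^2.
\end{equation}

\emph{Step 3: the approximate solution.}
Put $\omega_3=N^2+k^2(E_0+gc_4)$ and $y=x+2Nt$.
Let $\theta_j=\xi_jx+\omega_jt$ for $j=1,3$, and $\theta_2=\xi_2x+\omega_2t+\pi$.
Then $\theta_1+\theta_2=ky+\pi$.
Define
\[
p=A(e^{i\theta_1}+e^{i\theta_2}),\qquad q=Be^{i\theta_3}\varphi(ky),\qquad u^0=\dx^{-1}p+\frac q{iN}.
\]
Functions containing $\varphi(ky)$ are periodized in $x$.
The translates have disjoint supports, so products can be computed on $\R$.
We call these functions localized.
A localized function of size $X$ whose derivative has size $NX$ has $H^\s$ norm $\les N^\s k^{-1/2}X\sim X/B$.

Expand $\frac13(p+\cj p+q+\cj q)^3$ into terms with phases $n\cdot\theta$, $n\in\Z^3$, and put $\Omega_n=n\cdot\omega-(n\cdot\xi)^2$.
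There are four kinds of terms.

(1) The resonant terms are $3A^2p$ and $4A^2(1-\cos ky)q+|q|^2q$.
The first equals $L\dx^{-1}p$ by the choice of $\omega_1,\omega_2$.
By \eqref{profile}, the second differs from $Lq/(iN)$ by a function of $H^\s$ norm $\preceq k^2g^2/N\les g\Gamma/N$.

(2) The term $2(p+\cj p)|q|^2$ has $H^\s$ norm $\preceq m^\s AB^2k^{-1/2}\les k^{-1/2}\Gamma/N$.
We leave it in the residual.

(3) The other terms without $q$ are multiples of $A^3e^{in\cdot\theta}$, where $n_3=0$, $|n_1|+|n_2|\in\{1,3\}$ and $(n_1,n_2)\ne(1,0),(0,1)$.
For them,
\[
\Omega_n=\big(n_1+n_2-(n_1-n_2)^2\big)m^2+O(mk),\qquad\text{so}\quad|\Omega_n|\sim m^2.
\]
Dividing each term by $i\Omega_n$ and summing gives a function $u'$ such that $Lu'$ is exactly their sum.

(4) The remaining terms are $e^{in\cdot\theta}G(ky)$, with $n_3\ne0$ and $\|G\|_{C^3}\preceq A^2B$.
Either $n_3\ne1$ and $|\Omega_n|\sim N^2$, or $n_3=1$, $n_1\ne n_2$ and $|\Omega_n|\sim Nm$.
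Define $u''$ by dividing each term by $i\Omega_n$ and summing.
We have
\[
L\big(e^{in\cdot\theta}G(ky)\big)=e^{in\cdot\theta}\big(i\Omega_nG+2k(N-n\cdot\xi)G'+ik^2G''\big).
\]
In both cases $k|N-n\cdot\xi|+k^2\les|\Omega_n|k/N$.
Hence $Lu''$ equals the sum of these terms up to an error of $H^\s$ norm $\preceq A^2k/N$.

Set $u^a=u^0+u'+u''$.
Then $\dx u^a=p+q+\dx u'+e$.
Here $\dx u'$ has size $O(A^3/m)$ and frequencies $O(m)$.
The function $e$ is localized, with $e\preceq Bk/N$ and $\dx e\preceq Bk$.
Separating the localized part, we find
\[
\big\|F[u^a]-\tfrac13(p+\cj p+q+\cj q)^3\big\|_{H^\s}\preceq A^2k/N+A^4/m\les m^{-2/3}/N.
\]
For small $\eps$, these bounds add up to
\begin{equation}\label{res}
\|\mathcal R\|_{H^\s}\le m^{-1/10}\,\Gamma/N.
\end{equation}
Moreover, $\|u''\|_{H^\s}=o(N^{-1})$ and $\|u^a\|_{H^s}\le C\varsigma+o(1)$ with an absolute constant $C$.
Thus $u^a$ takes values in $B_{\rho/2}$ if $\varsigma$ is small.

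\emph{Step 4: conclusion.}
Fix $\eta\in(0,1)$.
Let $u^a$ and $\tilde u^a$ correspond to $\varsigma'=\varsigma$ and $\varsigma'=(1+\eta)\varsigma$.
They share $p$ and $u'$, and their frequencies satisfy $\tilde\omega_3-\omega_3\ge\eta\varsigma^2\Gamma$.
At time $t_*=\pi/(\tilde\omega_3-\omega_3)$, which tends to zero, the two trapped waves have opposite phases.
Therefore, with absolute constants $c,C>0$,
\[
\|(u^a-\tilde u^a)(0)\|_{H^\s}\le(C\eta\varsigma+o(1))N^{-1},\qquad\|(u^a-\tilde u^a)(t_*)\|_{H^\s}\ge c\varsigma N^{-1}.
\]
Since $t_*\Gamma=O(1)$, \eqref{stab} and \eqref{res} show that the exact solutions with the same data differ from $u^a$ and $\tilde u^a$ by $o(N^{-1})$ in $H^\s$ at time $t_*$.
For small $\eta$, this contradicts \eqref{Lip}.\qed

\subsection{Proof of Theorem \ref{thm:sharp} (iii)}

We first construct smooth, compactly supported solutions of
\begin{equation}\label{hyp}
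\partial_\tau W=\partial_y(|W|^{2n}W),\qquad y\in\R,
\end{equation}
whose $\dot H^\s$ norm grows by an arbitrarily large factor.
Fix $\tau_0\in(0,1)$ and a large $Y$.
Choose $0\le r_0\in C_c^\infty(\R)$ so that $(2n+1)r_0^{2n}$ has derivative at most $1$ and equals $y$ on $[\frac12,Y]$.
By characteristics, $\partial_\tau r=\partial_y(r^{2n+1})$ has a smooth solution for $\tau<1$ with datum $r_0$.
It satisfies $(2n+1)r^{2n}=y/(1-\tau)$ for $\frac12\le y/(1-\tau)\le Y$.

Let $\ell=(1-\tau)^{1/(2n+1)}$.
If $Y$ is large, this region contains $[\ell,2\ell]$ for all $\tau\le\tau_0$.
For real $\vartheta\in C_c^\infty(1,2)$, the function $\vartheta(y/\ell)$ is then annihilated by $\partial_\tau-r^{2n}\partial_y$.
Hence
\[
W^0=re^{i\vartheta(y/\ell)}=r+\ell^{-1}f(y/\ell),\qquad f=r_0(e^{i\vartheta}-1),
\]
solves \eqref{hyp}.
Since $\s>0$, a rapidly oscillating $\vartheta$ makes $\|f\|_{\dot H^\s}$ much larger than the norms of $r(0)$ and $r(\tau_0)$.
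Then
\[
\|W^0(\tau_0)\|_{\dot H^\s}\ge\tfrac12\ell(\tau_0)^{-1/2-\s}\|W^0(0)\|_{\dot H^\s},
\]
and the factor is unbounded as $\tau_0\to1$.
Subtracting a distant translate of $W^0$, we may also assume that $W^0$ has integral zero.

For large $K$, consider
\[
\partial_\tau W+i\nu\partial_y^2W=\partial_y(|W|^{2n}W)
\]
on $\R/2\pi K\Z$, with datum $W^0(0)$.
The map $W\mapsto|W|^{2n}W$ is a gradient on $\R^2$, so \eqref{hyp} is a symmetric hyperbolic system.
The added term is skew-adjoint and commutes with derivatives.
For small $\nu$, the usual $H^2$ energy estimate for $W-W^0$ and a continuity argument therefore give a smooth solution on $[0,\tau_0]$ with $\|W-W^0\|_{H^2}\les\nu$, uniformly in $K$.

For a constant $c>0$, put
\[
A=cK^{1/2-\s},\qquad\nu=KA^{-2n},\qquad v(t,x)=AW(A^{2n}Kt,Kx).
\]
The assumption $s<\frac32-\frac1{2n}$ says that $\nu\to0$ as $K\to\infty$.
The function $v$ has mean zero, and
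\[
u=\dx^{-1}v+\int_0^t\!\int_\T|v|^{2n}v\,dxdt'
\]
solves \eqref{NLS}.
As $K\to\infty$, the norm $\|v(t)\|_{\dot H^\s(\T)}$ at $t=\tau/(A^{2n}K)$ converges to a fixed multiple of $c\|W^0(\tau)\|_{\dot H^\s(\R)}$.
Choose $\tau_0$ close to $1$, then choose $c$ so that $\|u(0)\|_{H^s}$ is comparable to and smaller than $\eps$, and finally take $K$ large.\qed

\end{document}
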